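\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\RR{{\mathbb R}} \def\TT{{\mathbb T}} \def\ZZ{{\mathbb Z}} \def\BB{{\mathbb B}}
\def\cA{{\cal A}} \def\cR{{\cal R}} \def\cU{{\cal U}} \def\cV{{\cal V}}
\def\cS{{\cal S}} \def\cW{{\cal W}} \def\cO{{\cal O}} \def\cH{{\cal H}}
\def\La{\Lambda} \def\Ga{\Gamma} \def\ve{\varepsilon}
\def\hd{\operatorname{hd}} \def\id{\operatorname{id}}
\def\diffM{\operatorname{Diff}^1(M)} \def\ee{{\mathbf e}}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{defi}[lemm]{Definition}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{rema}[lemm]{Remark}
\newenvironment{demo}[1][Proof]{\medskip\noindent{\bf #1:} }{\hfill$\Box$\medskip}

\title{Abundance of $C^1$-robust homoclinic tangencies\\ of higher corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

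\begin{abstract}
The corank of a homoclinic tangency is the number of independent directions shared by the stable and unstable manifolds. Bonatti and D\'\i az proved that a non-dominated homoclinic class of a $C^1$-generic diffeomorphism has $C^1$-robust tangencies as soon as it contains saddles of two different indices. We prove that, under the corresponding lack of domination, it has $C^1$-robust tangencies of corank $c$ as soon as it contains saddles whose indices differ by $c^2$.

For $c\ge2$ and classes with no dominated splitting, this threshold is exact, class by class. For arbitrary generic classes we give a necessary and sufficient condition in terms of the topological dimension of their hyperbolic subsets.

\medskip
\noindent{\bf keywords:} convex integration, corank, dominated splitting, homoclinic class, homoclinic tangency, solenoid, topological dimension.
\end{abstract}

\section{Introduction}

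\subsection{Framework and general setting}

Newhouse \cite{Ne} discovered that a tangency between the invariant manifolds of a hyperbolic set may survive all $C^2$-small perturbations. In the $C^1$-topology, horseshoes of surfaces never behave in this way \cite{Mo}, whereas in higher dimensions there are examples \cite{Si,As1}. This paper determines how degenerate the $C^1$-robust tangencies of a generic homoclinic class can be.

Throughout, $M$ is a closed manifold of dimension $d\ge3$. The \emph{index} of a hyperbolic set is the dimension of its stable bundle, and $\La_g$ is the continuation of a hyperbolic set $\La$ for a nearby diffeomorphism $g$.

\begin{defi}[Corank]
A transitive hyperbolic set $\La$ of $f$ has a \emph{tangency of corank $c$} at $z\in W^s(x)\cap W^u(y)$, where $x,y\in\La$, if
$$\dim\big(T_zW^s(x)\cap T_zW^u(y)\big)\ge c.$$
A saddle $P$ has a \emph{robust tangency of corank $c$} if it belongs to a transitive hyperbolic set $\La$ such that $\La_g$ has a tangency of corank $c$ for every $g$ in a $C^1$-neighborhood of $f$.
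\end{defi}

An invariant set is \emph{dominated at $j$} if it has a dominated splitting $E\oplus F$ with $\dim E=j$, where $F$ is the dominating bundle. By convention, every set is dominated at $0$ and at $d$. The main theorem of Bonatti and D\'\i az \cite[Theorem 1]{BD} reads as follows. For $C^1$-generic $f$, if the homoclinic class $H(P,f)$ of a saddle $P$ of index $i$ contains a saddle of another index and is not dominated at $i$, then $P$ has a robust tangency of corank one.

Later work has concentrated on the hypotheses of this theorem. Bonatti, Crovisier, D\'\i az and Gourmelon \cite{BCDG} derived the second index from additional non-domination and a condition on the exponents. Li \cite{Li} obtained uncountably many $C^1$-robust tangencies of corank one by $C^r$-small perturbations, and suggested that blenders with a larger center could give higher corank. Examples of robust tangencies of higher corank were constructed by Barrientos and Raibekas \cite{BR1,BR2} and by Asaoka \cite{As2}; see also \cite{Min}. These examples are robust in the $C^2$-topology.

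\subsection{Robust tangencies of higher corank}

In the following statements $\cR$ is a residual subset of $\diffM$, defined in Section~\ref{ss.generic}, and $\dim$ is the topological dimension.

\begin{theo}\label{t.main}
Let $f\in\cR$, let $P$ be a saddle of $f$ of index $i$, and let $c\ge2$. Suppose that
\begin{itemize}
\item {\bf (index variability)} $H(P,f)$ contains saddles of indices $\alpha\le i\le\beta$ with $\beta-\alpha\ge c^2$,
\item {\bf (non-domination)} $H(P,f)$ is not dominated at any $j$ such that $\alpha\le j\le\beta$ or $|j-i|<c$.
\end{itemize}
Then $P$ has a robust tangency of corank $c$. Moreover, for every $g$ near $f$, these tangencies contain a compact set of dimension at least $\beta-\alpha-c^2$.
\end{theo}

The \emph{index interval} of a class is the interval $[\alpha,\beta]$ bounded by the smallest and the largest index of its saddles. The number $c^2$ cannot be lowered. In fact, in the absence of domination the converse holds for each individual class.

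\begin{theo}\label{t.sharp}
Let $f\in\cR$ and let $P$ be a saddle of index $i$ whose homoclinic class has no dominated splitting and has index interval $[\alpha,\beta]$. For $c\ge2$, the saddle $P$ has a robust tangency of corank $c$ if and only if
$$c\le\min\{i,d-i\}\qquad\mbox{and}\qquad c^2\le\beta-\alpha .$$
\end{theo}

Together with the theorem of \cite{BD}, this gives a formula.

\begin{coro}
If $\alpha<\beta$ in Theorem~\ref{t.sharp}, then the largest corank of a robust tangency of $P$ equals
$$\min\big\{\,i,\ d-i,\ \lfloor\sqrt{\beta-\alpha}\rfloor\,\big\}.$$
\end{coro}

\subsection{The dimension of hyperbolic sets}

The link between indices and coranks is the number
$$\hd(P,f)=\max\{\dim\La:\ \La \mbox{ is a transitive hyperbolic set containing } P\}.$$
Theorems~\ref{t.main} and~\ref{t.sharp} follow directly from the next two results. The first one applies to all generic homoclinic classes.

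\begin{theo}\label{t.criterion}
Let $f\in\cR$ and $c\ge2$. A saddle $P$ of index $i$ has a robust tangency of corank $c$ if and only if $\hd(P,f)\ge c^2$ and $H(P,f)$ is not dominated at any $j$ with $|j-i|<c$. In that case the tangencies robustly contain a compact set of dimension at least $\hd(P,f)-c^2$.
\end{theo}

\begin{theo}\label{t.dimension}
Let $f\in\cR$ and let $P$ be a saddle of index $i$.
\begin{enumerate}
\item If $H(P,f)$ contains saddles of indices $\alpha\le i\le\beta$ and is not dominated at any $j\in[\alpha,\beta]\cup\{i-1,i+1\}$, then $\hd(P,f)\ge\beta-\alpha$.
\item If $H(P,f)$ has no dominated splitting and $[\alpha,\beta]$ is its index interval, then $\hd(P,f)\le\beta-\alpha$.
\end{enumerate}
\end{theo}

A tangency of corank $c$ is a condition of codimension $c^2$ on the tangent planes. For $c\ge2$ its complement is ample in the sense of Gromov \cite{Gr}. Convex integration then reduces both the creation and the removal of robust tangencies to dimension theory. In particular, blender-horseshoes cannot be used here (Remark~\ref{r.blenders}). Hyperbolic sets of positive dimension take their place, as in the examples of \cite{Si,As1,BP,BR2}.

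The main task is to find such sets, of the optimal dimension, \emph{inside a prescribed class}. We use the transitions of Bonatti, D\'\i az and Pujals \cite{BDP}, the averaging of exponents studied by Bochi and Bonatti \cite{BB}, and the idea of universal dynamics of \cite{BD02}. Unlike in \cite{BD02}, the class may contract volume uniformly, so no return map need be close to the identity. We therefore use models that tolerate an arbitrarily strong contraction in some directions.

\medskip
The paper leaves corank one where \cite{BD} left it. We do not decide whether index variability can be dropped, or is necessary, when $c=1$. In view of \cite{Mo}, the two-dimensional version of the first question is part of Smale's density conjecture, for which a proof has recently been announced \cite{Sh}. Also, for classes having some domination, the hypotheses of Theorem~\ref{t.main} are only claimed to be sufficient; the exact condition is that of Theorem~\ref{t.criterion}.

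\medskip
Section~\ref{s.def} fixes the notation and lists the results that we quote. Section~\ref{s.corr} contains the convex integration statement, which is applied in Section~\ref{s.tang} to create and to remove tangencies. In Section~\ref{s.sol} we generate solenoids inside a homoclinic class. Section~\ref{s.final} completes the proofs of Theorems~\ref{t.criterion} and~\ref{t.dimension}.

\section{Definitions and notations}\label{s.def}

Hyperbolic sets are compact, invariant and of constant index, but not necessarily locally maximal. The local stable manifold $W^s_\ve(x)$ is the set of points whose forward orbit stays within distance $\ve$ of that of $x$, and $W^s_\ve(\La)=\bigcup_{x\in\La}W^s_\ve(x)$. We use similar notation for unstable manifolds.

For saddles $P$ and $Q$ we write $P\to Q$ if the unstable manifold of the orbit of $P$ meets the stable manifold of the orbit of $Q$. The saddles form a \emph{cycle} if $P\to Q\to P$.

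Let $\chi_1\le\dots\le\chi_d$ be the Lyapunov exponents of a periodic orbit or of an ergodic measure. We put
$$\sigma_0=0,\qquad \sigma_j=\chi_1+\dots+\chi_j.$$
The function $j\mapsto\sigma_j$ is convex. For a saddle, it has a strict minimum at the index.

\subsection{Generic properties}\label{ss.generic}

We take $\cR$ to be a residual set, invariant under $f\mapsto f^{-1}$, whose elements have the following properties.
\begin{description}
\item[G1)] Every periodic orbit is hyperbolic and has $\sigma_a\ne\sigma_b$ for $a\neq b$. The homoclinic class of a saddle equals its chain recurrence class \cite{BC}.
\item[G2)] Two saddles of the same class form a cycle after an arbitrarily small perturbation. The closure of the set of vectors $(\sigma_j(Q))_j$, for $Q$ a saddle in a given class, is convex \cite{ABCDW}.
\item[G3)] Every ergodic measure is a limit of periodic orbits, with convergence of the exponents and Hausdorff convergence of the supports \cite{ABC}.
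\item[G4)] If one of the properties below holds for $(g,P_g)$, with $g$ arbitrarily close to $f$, then it holds for $(f,P)$:
\begin{itemize}
\item $\hd(P_g,g)\ge n$;
\item $P_g$ has a robust tangency of corank $c$, the tangencies robustly containing a compact set of dimension at least $n$;
\item $P_g$ is homoclinically related to a saddle with $\sigma_j<0$;
\item the chain recurrence class of $P_g$ robustly contains a saddle of index $j$.
\end{itemize}
\end{description}
Property G4) is generic because it concerns countably many open conditions, and the boundary of an open set is nowhere dense. The first condition is open because the continuation of a hyperbolic set is homeomorphic to it.

We will also use the stabilization theorem of Bonatti, D\'\i az and Kiriki \cite{BDK}. Suppose that two saddles whose indices differ by one form a cycle, and that one of them has a non-trivial homoclinic class. Then, after an arbitrarily small perturbation, they belong to transitive hyperbolic sets forming a robust heterodimensional cycle. In particular, they are robustly in the same chain recurrence class.

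\subsection{Dimension theory}

We need the following classical facts on compact metric spaces \cite{HW,En}.
\begin{description}
\item[D1)] The dimension of a finite union of compact sets is the largest of their dimensions. One has $\dim(X\times Y)\le\dim X+\dim Y$, with equality if $Y$ is a disk. If a continuous map $X\to Y$ has totally disconnected fibers, then $\dim X\le\dim Y$.
\item[D2)] If the Hausdorff measure $\cH^j(X)$ vanishes, then $\dim X<j$. A $d$-dimensional subset of $M$ has non-empty interior.
\item[D3)] If $\dim X<k$, every continuous map $X\to\RR^N$ is a uniform limit of maps avoiding a given closed semialgebraic set of codimension $k$.
\item[D4)] (Alexandroff--Hopf) If $\dim K=n\ge2$, there is a continuous map $\psi\colon K\to I^n=[-1,1]^n$ for which $\psi^*\colon H^n(I^n,\partial I^n)\to\check H^n(K,\psi^{-1}(\partial I^n))$ is non-zero.
\end{description}

\subsection{Splicing orbits}

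\begin{lemm}\label{l.splice}
Let $\La$ be a chain transitive hyperbolic set and let $\ve>0$ be small. There are $\delta>0$ and a transitive hyperbolic set $\hat\La\supset\La$ with the following property. For all compact sets $X,Y\subset\La$ of diameter less than $\delta$, there is a continuous map $w\colon X\times Y\to\hat\La$ such that
$$w(x,y)=w(x',y')\quad\Longleftrightarrow\quad x'\in W^s_\ve(x)\ \mbox{ and }\ y'\in W^u_\ve(y).$$
The image of $w$ can be put in any given neighborhood of a periodic point $P\in\La$.
\end{lemm}

\begin{demo}
Let $L\geq1$ be a Lipschitz constant of $f$ and take a finite $\delta$-dense subset of $\La$. The $3L\delta$-pseudo-orbits in this subset form a transitive subshift of finite type. For small $\delta$, the points shadowing them form a transitive hyperbolic set $\hat\La$. By uniqueness of shadowing, $\hat\La$ contains the shadow of every $L\delta$-pseudo-orbit of $\La$.

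Fix $x_0\in X$, $y_0\in Y$, and a $\delta$-chain in $\La$ from $f(y_0)$ to $f^{-1}(x_0)$. Let $w(x,y)$ be the point shadowing the past of $y$, followed by this chain, followed by the future of $x$. This point depends continuously on $(x,y)$, and the stated equivalence follows from expansivity. For the last assertion, choose a chain that follows the orbit of $P$ for a long time, and put time zero at a visit to $P$ in the middle of that stay.
\end{demo}

\section{Corrugations}\label{s.corr}

This section shows that, for $c\ge2$, a small change of tangent planes that avoids corank $c$ can be realized by a $C^1$-small diffeomorphism. The method is Gromov's; we include the argument because we need the $C^1$-estimate. We quote only the loop lemma of convex integration, see \cite[\S2.4]{Gr} or \cite{DMN}.

\begin{lemm}\label{l.loops}
Let $V\subset\RR^d$ be open and let $\Omega\subset V\times\RR^d$ be open with connected fibers $\Omega_p$. Let $b,v\colon V\to\RR^d$ be smooth maps such that $b(p)\in\Omega_p$ and $v(p)$ lies in the convex hull of $\Omega_p$. Then there is a smooth family of loops $\gamma^s_p\colon\RR/\ZZ\to\Omega_p$, $s\in[0,1]$, such that $\gamma_p^0\equiv b(p)$ and $\gamma^1_p$ has mean value $v(p)$.
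\end{lemm}

Let $E^u$ and $E^s$ be continuous plane fields on an open set $V\subset\RR^d$, of dimensions $u$ and $d-u$. For points $p,p'\in V$ and an invertible matrix $\Ga$, we call the triple $(p,p',\Ga)$ \emph{regular} if
$$\dim\big(\Ga E^u(p)\cap E^s(p')\big)<c.$$
This is an open condition. In the next statement $\|\Ga\|$ is the largest Euclidean norm of a column of $\Ga$.

\begin{prop}\label{p.corr}
Let $c\ge2$, $\epsilon<1/(4d)$, and let $X\subset V$ be compact. Let $\Ga$ be a continuous field of matrices on $X$ such that $\|\Ga-I\|<\epsilon$ and every $(p,p,\Ga(p))$ is regular. Then $\Ga$ extends continuously to a compact neighborhood $X'$ of $X$ on which the following holds. For every $\delta>0$ there are
\begin{itemize}
\item a diffeomorphism $h$ with compact support in $V$, such that $|h-\id|<\delta$ and $\|Dh-I\|<2\epsilon$;
\item a homotopy $(h_s,\Ga_s)$ on $X'$ from $(\id,\Ga)$ to $(h,Dh)$, such that $\|\Ga_s-I\|<\epsilon$ and every $(p,h_s(p),\Ga_s(p))$ is regular.
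\end{itemize}
\end{prop}

\begin{demo}
Extend $\Ga$ to a neighborhood of $X$, keeping both hypotheses, and replace it by a close smooth approximation. Inside this neighborhood fix open sets $V_1\Supset\dots\Supset V_{d+1}\Supset X'$, independent of $\delta$.

We argue by induction on $j$, starting with $h=\id$. Suppose that we have smooth $h$ and $\Ga$ on $V_j$ such that $\|Dh-I\|<\epsilon$, $\|\Ga-I\|<\epsilon$, all triples $(p,h(p),\Ga(p))$ are regular, and the first $j-1$ columns of $\Ga$ and $Dh$ agree. Let $\Omega_p$ be the set of vectors $w$ with $|w-\ee_j|<\epsilon$ that keep the triple regular when substituted for the $j$-th column of $\Ga(p)$. This set contains that column.

Regularity means that the induced map $E^u(p)\to\RR^d/E^s(h(p))$ has rank greater than $u-c$. If the $j$-th coordinate vanishes on $E^u(p)$, this map does not depend on $w$. Otherwise its restriction to the hyperplane where that coordinate vanishes does not depend on $w$, and has rank $r\ge u-c$ because $\Omega_p\ne\emptyset$. If $r>u-c$, no $w$ is excluded. If $r=u-c$, the excluded vectors form an affine subspace of codimension $c\ge2$. In all cases $\Omega_p$ is connected and its convex hull is the whole ball $\{|w-\ee_j|<\epsilon\}$, which contains $\partial_jh(p)$.

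Apply Lemma~\ref{l.loops}, with $b$ the $j$-th column of $\Ga$ and $v=\partial_jh$, and put
$$\tilde h(p)=h(p)+\frac1N\int_0^{Np_j}\big(\gamma^1_p(t)-\partial_jh(p)\big)\,dt .$$
Uniformly on $\overline{V_{j+1}}$, and up to errors $O(1/N)$, we have $\tilde h=h$, $\partial_j\tilde h=\gamma^1_p(Np_j)$, and $\partial_l\tilde h=\partial_lh$ for $l\ne j$. Let $\tilde\Ga$ be obtained from $\Ga$ by replacing its first $j$ columns by those of $D\tilde h$.

We join $(h,\Ga)$ to $(\tilde h,\tilde\Ga)$ by first moving the $j$-th column along $s\mapsto\gamma^s_p(Np_j)$, and then interpolating linearly. The first part stays in a compact set of regular triples that does not depend on $N$. The second part has length $O(1/N)$. So for large $N$ the homotopy is regular, the bounds persist, and the induction continues.

After $d$ steps $\Ga=Dh$, and $h$ is as $C^0$-close to the identity as we wish. Finally, multiply $h-\id$ by a fixed bump function supported in $V_{d+1}$ and equal to one near $X'$.
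\end{demo}

\section{Robust tangencies}\label{s.tang}

We now prove the two local statements behind Theorem~\ref{t.criterion}. One tangency of corank $c$ can be made robust when $\hd\ge c^2$, and all of them can be removed when $\hd<c^2$.

\subsection{Creation of robust tangencies}

\begin{prop}\label{p.create}
Let $P$ be a saddle with a homoclinic point $z$. Suppose that, in some chart at $z$, the two branches of the invariant manifolds of $P$ are linear subspaces whose intersection has dimension $c\ge2$. Suppose also that $n=\hd(P,f)\ge c^2$. Then there is $g$ arbitrarily close to $f$ such that $P_g$ has a robust tangency of corank $c$, the tangencies robustly containing a compact set of dimension at least $n-c^2$.
\end{prop}

\begin{demo}
Let $i$ be the index of $P$ and $u=d-i$. Take coordinates $(x,y,x',y')\in\RR^{u-c}\times\RR^c\times\RR^{i-c}\times\RR^c$ centered at $z$, in which the two branches are
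$$U=\{x'=0,\ y'=0\},\qquad S=\{x=0,\ y'=0\}.$$
A plane $E^u$ near $U$ is the graph of a linear map over $(x,y)$. A plane $E^s$ near $S$ is the kernel of a linear map $(x,y')-\gamma(y,x')$. Composing the two parametrizations gives a $u\times u$ matrix close to $\operatorname{diag}(I_{u-c},0)$. Let $\Theta(E^u,E^s)$ be the Schur complement of its first block. This is a $c\times c$ matrix depending continuously on the planes, and
$$\dim(E^u\cap E^s)=\dim\ker\Theta(E^u,E^s).$$
If $E^u=\{x'=0,\ y'=Cy\}$ and $E^s=S$, then $\Theta=C$.

\medskip\noindent{\em Step 1: a family of almost tangent disks.}
Let $\La\ni P$ be a transitive hyperbolic set of dimension $n$, and let $\hat\La$ be given by Lemma~\ref{l.splice}. By D1), some compact set $X\subset\La$ of small diameter has dimension $n$. The map $x\mapsto w(x,x)$ is injective on $X$, by expansivity. Hence every neighborhood of $P$ contains a compact set $K\subset\hat\La$ of dimension $n$.

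The tangency $z$ is not in $\hat\La$. Take $\ve$ small, and integers $m,m'$ such that the branches at $z$ lie in $f^{-m}(W^s_\ve(P))$ and $f^{m'}(W^u_\ve(P))$. Take a box around $z$ disjoint from the $\ve$-neighborhood of $\hat\La$ and from its own first $m+m'$ iterates. Composing $f$ on the left with a diffeomorphism $h$ supported in this box does not change $\hat\La$. Inside the box, it leaves the stable disks $f^{-m}(W^s_\ve(k))$, $k\in\hat\La$, unchanged and moves the unstable disks $f^{m'}(W^u_\ve(k))$ by $h$.

Fix a small $\epsilon>0$. After a first perturbation of this type, of size $O(\epsilon)$, the unstable branch of $P$ is $\{x'=0,\ y'=\epsilon y\}$ in a smaller box $V$. Now choose $K$ very close to $P$. For $k\in K$ we get stable and unstable disks $S_k$ and $U_k$ in $V$, whose $C^1$-distance to the two branches of $P$ is much smaller than $\epsilon$.

Write $S_k=\{G_k=0\}$, where $G_k=(x,y')-\gamma_k(y,x')$. Parametrize $U_k$ as a graph by $\iota_k\colon B\to V$, where $B$ is a closed ball in the space of $t=(x,y)$. The map $F(k,t)=G_k(\iota_k(t))$ is $C^1$-close in $t$ to $(x,\epsilon y)$. So $S_k$ and $\iota_k(B)$ meet at exactly one point $p_k$. By expansivity, a point of $S_k\cap U_k$ determines $k$. Thus $k\mapsto p_k$ is an embedding.

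The tangent planes of these disks extend to continuous fields $E^s$ and $E^u$ on $V$, which stay close to the two branches.

\medskip\noindent{\em Step 2: the perturbation.}
Let $\psi=(\psi_1,\psi_2)\colon K\to I^{c^2}\times I^{n-c^2}$ be given by D4), and regard $\psi_1(k)$ as a $c\times c$ matrix. Put $K_0=\psi^{-1}(\partial I^n)$ and $K_1=\psi_1^{-1}(\partial I^{c^2})$. For $k\in K_1$ let $\Ga(p_k)$ be the shear that adds $\epsilon(\psi_1(k)-I)y$ to $y'$. Then
\begin{equation}\label{e.formal}
\big|\Theta\big(\Ga(p_k)E^u(p_k),E^s(p_k)\big)-\epsilon\psi_1(k)\big|<\epsilon/2,\qquad |\epsilon\psi_1(k)|=\epsilon,
\end{equation}
in the maximum norm on entries. So the triples $(p_k,p_k,\Ga(p_k))$ are regular. Apply Proposition~\ref{p.corr} to $X=\{p_k:k\in K_1\}$ with a very small $\delta$. Composing with the resulting $h$, we get a diffeomorphism $g$ at distance $O(\epsilon)$ from $f$.

\medskip\noindent{\em Step 3: an essential map.}
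Let $Y=K\times B$ and $Y_0=(K_0\times B)\cup(K\times\partial B)$. Call a continuous map $Y\to\RR^{u+n}$ \emph{essential} if it has no zero on $Y_0$ and induces a non-zero homomorphism
$$H^{u+n}(\RR^{u+n},\RR^{u+n}\setminus\{0\})\to\check H^{u+n}(Y,Y_0).$$
An essential map has a zero. Being essential is preserved by homotopies without zeros on $Y_0$, and hence by small perturbations.

By D4) and the suspension isomorphism, $(k,t)\mapsto(t,\psi(k))$ is essential. Therefore so is $(F,\epsilon\psi_1,\psi_2)$. For small $\delta$, so is $(F^h,\epsilon\psi_1,\psi_2)$, where $F^h(k,t)=G_k(h(\iota_k(t)))$. We claim that
$$\Xi=(F^h,\Theta^h,\psi_2),\qquad \Theta^h(k,t)=\Theta\big(Dh\,T_{p}U_k,\ \ker DG_k(h(p))\big),\quad p=\iota_k(t),$$
is essential as well.

The components $F^h$ and $\psi_2$ can vanish simultaneously on $Y_0$ only on the compact set $Z_1=\{k\in K_1,\ F^h=0\}$. By Tietze's theorem, it suffices to join $\Theta^h$ to $\epsilon\psi_1$ on $Z_1$ through maps without zeros. For $(k,t)\in Z_1$, the point $p$ is arbitrarily close to $p_k$ if $\delta$ is small, so it belongs to $X'$. Moreover $h(p)\in S_k$, so that $\ker DG_k(h(p))=E^s(h(p))$. The non-vanishing homotopy $\Theta(\Ga_s(p)E^u(p),E^s(h_s(p)))$ joins $\Theta^h$ to $\Theta(\Ga(p)E^u(p),E^s(p))$. By \eqref{e.formal}, a segment joins the latter to $\epsilon\psi_1(k)$. This proves the claim.

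\medskip\noindent{\em Step 4: robustness.}
For $g'$ near $g$, the disks $S_k$ and $h(U_k)$ have continuations in the invariant manifolds of $\hat\La_{g'}$, which are $C^1$-close to them uniformly in $k$. They define a map $\Xi'=(F',\Theta',\psi_2)$ close to $\Xi$, and hence essential.

The set $Z=\{F'=0,\ \Theta'=0\}$ is therefore non-empty. It parametrizes tangencies of corank $c$, injectively by expansivity. If $\dim Z<n-c^2$, then by D3) and Tietze's theorem a small perturbation of $\psi_2$, as a function on $Y$, has no zero on $Z$. This gives an essential map without zeros, a contradiction.
\end{demo}

\subsection{Removal of tangencies}

\begin{prop}\label{p.remove}
Let $\La$ be a transitive hyperbolic set of $f$ containing a saddle $P$, and let $c\ge2$. Suppose that $\hd(P_g,g)<c^2$ for all $g$ near $f$. Then, for generic $g$ near $f$, the set $\La_g$ has no tangency of corank $c$.
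\end{prop}

\begin{demo}
Fix a small $\ve$ and an integer $m\ge1$. For $x\in\La_g$ and $r\le4\ve$ put
$$L^s_r(x)=g^{-m}(W^s_r(x)),\qquad L^u_r(x)=g^m(W^u_r(x)).$$
Let $\cS_r$ and $\cW_r$ be the unions of these \emph{leaves}. They are compact sets carrying continuous tangent plane fields $E^s$ and $E^u$. The set $Z(g)$ of tangencies of corank $c$ in $\cS_\ve\cap\cW_\ve$ is compact and upper semicontinuous in $g$. As $m$ is arbitrary, by Baire's theorem it suffices to approximate any $g_0$ near $f$ by maps with $Z(g)=\emptyset$.

Let $z\in Z(g_0)$. This point is not in $\La_{g_0}$ and is not periodic. So there are a small closed ball $B$ centered at $z$, in a chart, and a neighborhood $\cV$ of $g_0$, such that for every $g\in\cV$:
\begin{itemize}
\item[(a)] $B$ is disjoint from $\La_g$, from the positive iterates of $\cS_{4\ve}\cap B$, and from the negative iterates of $\cW_{4\ve}\cap B$;
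\item[(b)] each $L^s_{4\ve}(x)\cap B$ lies in a $1$-Lipschitz graph over $E^s(z)$, each $L^u_{4\ve}(y)\cap B$ lies in a $1$-Lipschitz graph over $E^u(z)$, and the plane fields are almost constant in $B$.
\end{itemize}
By (a), if $h$ is supported in $B$ and close to the identity, then the leaves of $h\circ g$ in $B$ are the stable leaves of $g$ and the $h$-images of its unstable leaves.

Let $B'$ and $B''$ be the concentric closed balls with one half and one quarter of the radius of $B$. We show that the open condition $Z(g)\cap B''=\emptyset$ is dense in $\cV$. This is enough, because the interiors of finitely many such balls $B''$ cover $Z(g)$ for all $g$ near $g_0$.

\medskip\noindent{\em Step 1: for generic $g\in\cV$, all the sets $L^s_{3\ve}(x)\cap L^u_{3\ve}(y)\cap B'$ are totally disconnected.}
We use independent translations, as in \cite[Lemma 2]{Mo}. Let $t$ be one of the coordinates of the orthogonal projection onto $E^u(z)$, and let $J$ be a non-trivial compact interval. Let $\cO$ be the set of $g\in\cV$ for which none of the sets above contains a continuum $C$ with $t(C)\supset J$. By compactness, $\cO$ is open. By (b) and Baire's theorem, it suffices to prove that $\cO$ is dense.

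Fix $g$ and distinct numbers $t_1,\dots,t_k$ in the interior of $J$. For small $\omega\in(\RR^d)^k$, take a diffeomorphism $h_\omega$ supported in $B$, at $C^1$-distance $O(|\omega|)$ from the identity, that equals the translation by $\omega_l$ on a fixed neighborhood of $B'\cap\{t=t_l\}$. If $h_\omega\circ g\notin\cO$, then the preimage of the continuum by $h_\omega$ meets all $k$ hyperplanes. So there are $x,y\in\La_g$ such that
$$\omega_l\in \big(L^s_{3\ve}(x)\cap B\big)-\big(L^u_{3\ve}(y)\cap B\cap\{t=t_l\}\big),\qquad l=1,\dots,k .$$
By (b), each of these difference sets lies in a uniformly Lipschitz image of a ball of $\RR^{d-1}$. Its $\eta$-neighborhood thus has volume $O(\eta)$.

Local invariant manifolds depend H\"older continuously on the base point, in the $C^0$ sense. That is, there is a constant $\kappa$ such that $d(x,x')\le\eta^\kappa$, with $\eta$ small, puts $L^{*}_{3\ve}(x)$ in the $\eta$-neighborhood of $L^{*}_{4\ve}(x')$, for $*=s,u$. Hence the bad parameters $\omega$ are covered by $O(\eta^{-2\kappa d})$ sets of measure $O(\eta^k)$. For $k>2\kappa d$ they have measure zero.

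\medskip\noindent{\em Step 2: for such $g$, the set $X=\cS_\ve\cap\cW_\ve\cap B'$ has dimension less than $c^2$.}
Apply Lemma~\ref{l.splice} to $\La_g$ with $2\ve$, and cover $\La_g$ by finitely many compact sets $\La_j$ of diameter less than $\delta$. Let $X_{jl}$ be the compact set of points $p\in X$ lying in $L^s_\ve(x)\cap L^u_\ve(y)$ for some $x\in\La_j$ and $y\in\La_l$. The map $p\mapsto w(x,y)$ is well defined and continuous on $X_{jl}$. Each of its fibers lies in one of the sets of Step 1. By D1),
$$\dim X\le\dim\hat\La_g\le\hd(P_g,g)<c^2 .$$

\noindent{\em Step 3: conclusion.}
Extend $E^s$ and $E^u$ continuously to $B$. In continuous frames, the natural map $E^u(p)\to\RR^d/E^s(p)$ is a square matrix. Matrices of corank at least $c$ form an algebraic set of codimension $c^2$. By D3), this field of matrices has arbitrarily small perturbations on $X$ that avoid that set. Such a perturbation is induced by a field $\Ga$ close to $I$, for which all $(p,p,\Ga(p))$, $p\in X$, are regular.

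Take $X'$ and $h$ from Proposition~\ref{p.corr}. A point of $Z(h\circ g)\cap B''$ has the form $h(p)\in\cS_\ve$ with $p\in\cW_\ve$. If $\delta$ is small, compactness gives $p\in X'$. Then $(p,h(p),Dh(p))$ is regular, which is a contradiction.
\end{demo}

\begin{rema}\label{r.blenders}
If $\La$ is locally maximal, then $\hat\La_g=\La_g$ in Step 2, and the proof only needs $\dim\La<c^2$. Thus no totally disconnected basic set has a $C^1$-robust tangency of corank two, whatever its blending properties.
\end{rema}

\section{Generation of solenoids}\label{s.sol}

We first describe some model maps. We then show that lack of domination gives homoclinic orbits along which the central dynamics can be prescribed. Finally, we assemble these orbits into a cycle whose return map is a given model.

\subsection{Models}\label{ss.models}

Write $\RR^\nu=\RR^m\times\RR^{\nu-m}$, with $0<m<\nu$. The first $m$ coordinates are \emph{horizontal} and the others are \emph{vertical}. A linear map
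$$L=\operatorname{diag}(1,\dots,1,\lambda_{m+1},\dots,\lambda_\nu),\qquad 0<\lambda_j\le1,$$
is called \emph{admissible}. Let $\operatorname{Diff}_0$ be the group of end points of smooth compactly supported isotopies of $\RR^\nu$ starting at the identity. Let $\BB(r)$ be the closed ball of radius $r$ about the origin.

\begin{defi}[Model]
A \emph{model} consists of a map $\phi\in\operatorname{Diff}_0$, a compact set $C$ with connected complement, a point $\xi\notin\phi(C)$, and a horizontal point $\eta\notin C$, with the following property. For every admissible $L$, the map $\phi\circ L$ has a transitive hyperbolic set $\Sigma$, with a fixed point $o\in\Sigma$, such that
\begin{itemize}
\item $\xi\in W^s(o)$ and $\eta\in W^u(o)$;
\item $L$ maps into $C$ the set $\Sigma$, the forward orbit of $\xi$, and the strictly backward orbit of $\eta$.
\end{itemize}
\end{defi}

After a rescaling, we may assume that $C$, $\xi$, $\eta$ and the support of $\phi$ lie in the interior of $\BB(1)$.

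The following lemma realizes toral solenoids by ambient diffeomorphisms. Ding, Liu, Wang and Yao \cite{DLWY} did this in codimension two. In codimension three there is a short argument, which gives the explicit form that we need.

\begin{lemm}\label{l.solenoid}
Let $n\ge1$ and $\nu\ge n+3$. There is an open embedding $\TT^n\times\RR\to\RR^{n+1}$ such that, when its product with the identity is used to regard $\TT^n\times\RR^{\nu-n}$ as a subset of $\RR^\nu$, the following holds. Split the coordinates of $\RR^{\nu-n}$ in any way into three groups $(z,x^s,x^u)$, with $z\in\RR^2$ and with $x^u$ non-empty. Then there is $\psi\in\operatorname{Diff}_0$ that is given on
$$C=\TT^n\times\{|z|\le3,\ |x^s|\le1,\ |x^u|\le1\}$$
by
$$\psi(\theta,z,x^s,x^u)=\big(3\theta,\ 10^{-n}z+\gamma(\theta),\ x^s/2,\ 2x^u\big).$$
Here $\gamma(0)=0$, and $|z|<3$ on $\psi(C)$.
\end{lemm}

\begin{demo}
Let $\mathbf u(\theta)=(\cos\theta,\sin\theta)$. The map $(\theta,t,w)\mapsto(\exp(t)\,\mathbf u(\theta),w)$ is an open embedding of $\TT^1\times\RR^{k-1}$ into $\RR^k$. Using it repeatedly, we get inclusions
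$$\TT^n\times\RR^{\nu-n}\subset\dots\subset\TT^l\times\RR^{\nu-l}\subset\TT^{l-1}\times\RR^{\nu-l+1}\subset\dots\subset\RR^\nu .$$
Suppose first that $z$ consists of the last two coordinates. These are not affected by the inclusions.

Fix $l\le n$ and let $k=\nu-l+1\ge4$. In $\TT^1\times\RR^{k-1}\subset\RR^k$, consider the solid torus $\{|y|\le R,\ |z|\le3\}$, where $y\in\RR^{k-3}$ and $R$ is large. The formula
$$(\theta_l,y,z)\mapsto\big(3\theta_l,\ y,\ z/10+\mathbf u(\theta_l)-\mathbf u(0)\big)$$
defines an orientation preserving embedding of this solid torus, and $|z|<3$ on its image. Along the core circle, its derivative is a loop in $GL^+(k,\RR)$ homotopic to three times the corresponding loop of the standard embedding. As $\pi_1(GL^+(k,\RR))=\ZZ/2$, the two loops are homotopic.

Circles in $\RR^k$, $k\ge4$, are unknotted, and their framings are classified by this homotopy class. Hence the two embeddings are isotopic. By isotopy extension, the formula is realized by a compactly supported isotopy of $\RR^k$. Applying it in each fiber of $\TT^{l-1}\times\RR^k$ gives a map $\psi_l\in\operatorname{Diff}_0$. For large $R$, the composition $\psi_n\circ\dots\circ\psi_1$ has the required form in $(\theta,z)$ and fixes the other coordinates.

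Any linear map of $\RR^{\nu-n}$ with positive determinant, acting on the fibers of a compact part of $\TT^n\times\RR^{\nu-n}$, is also realized in $\operatorname{Diff}_0$. It remains to conjugate by a signed permutation and to compose with a diagonal map.
\end{demo}

The set $C$ is a tubular neighborhood of a torus of codimension at least three, so its complement is connected. Put
$$o=(0,0,0,0),\qquad \xi_0=(0,(3,0),0,0)\in C\setminus\psi(C),\qquad \eta_0=(0,0,0,2\ee_1)\in\psi(C)\setminus C.$$
We will use three models.

\begin{description}
\item[M1)] Let $n\geq1$, $p\ge\max\{2,\nu-m\}$ and $n+p<\nu$. Let $(z,x^s)$ be the last $p$ coordinates, and take $(\phi,C,\xi,\eta)=(\psi,C,\xi_0,\eta_0)$. An admissible $L$ acts only on $(z,x^s)$, and does not expand. So $\psi\circ L$ is the product of a solenoid map and an expansion in $x^u$. The solenoid $\Sigma\subset\{x^u=0\}$ has index $p$ and contains an $n$-disk of $W^u_\ve(o)$ around $o$.

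\item[M2)] Let $1\le n\le m-2$. Let $x^u$ be the vertical coordinates, and take $(\phi,C,\xi,\eta)$ to be $(\psi^{-1},\psi(C),\eta_0,\xi_0)$. The inverse $L^{-1}\circ\psi$ of $\phi\circ L$ is again the product of a solenoid map and an expansion in $x^u$. For $\phi\circ L$, the solenoid $\Sigma$ has index $\nu-m+n$ and contains an $n$-disk of $W^s_\ve(o)$ around $o$.

\item[M0)] Let $C$ be the product of the horizontal and vertical unit balls, on which $\phi$ doubles horizontal vectors and halves vertical ones. Take a vertical $\xi$ of norm one and a horizontal $\eta$ of norm two. Here $\Sigma=\{o\}$ is the origin, a saddle of index $\nu-m$.
\end{description}

\subsection{Homoclinic orbits with prescribed transitions}

For the rest of this section, $f\in\cR$, and $P$ and $Q$ are saddles with different orbits in the same homoclinic class $H$. We suppose that $H$ is dominated at $a$ and at $b$ but at no index in between, and that the index of $Q$ lies strictly between $a$ and $b$. So
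$$T_HM=E^-\oplus E^c\oplus E^+,\qquad \dim E^-=a,\quad \dim E^c=\nu=b-a,$$
and $E^c$ has no dominated splitting. Let $\pi$ be the period of $Q$.

An \emph{$(\epsilon,k,\rho)$-map} is a composition of $k$ diffeomorphisms of $\RR^\nu$, each supported in $\BB(\rho)$ and with derivative $\epsilon$-close to the identity.

\begin{lemm}\label{l.transitions}
For every neighborhood $\cU$ of $f$ there are $\epsilon>0$ and a linear map $\cA=A^-\times A\times A^+$ of $\RR^a\times\RR^\nu\times\RR^{d-b}$, with eigenvalues as close as we wish to those of $D_Qf^\pi$, such that for all $k,q\ge1$ there is $f_0\in\cU$ with the following properties.
\begin{enumerate}
\item The continuations of $P$ and $Q$ form a cycle, and $f_0^\pi=\cA$ in a chart at $Q$.
\item There are $q$ distinct homoclinic orbits of $Q$, with points $y_l$ and $z_l=f_0^{t_l}(y_l)$ in the local unstable and stable subspaces of $\cA$, respectively.
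\item There are numbers $\tau_l>0$ and linear isomorphisms $T_l^\pm$ as follows. For every small $\rho$ and all $(\epsilon,k,\rho)$-maps $\Phi_1,\dots,\Phi_q$, there is $g\in\cU$ such that
$$g^{t_l}\big(y_l+(v^-,v,v^+)\big)=z_l+\big(T_l^-v^-,\ \tau_l\Phi_l(v),\ T_l^+v^+\big)$$
whenever $|v^-|,|v|,|v^+|\le\rho$. The map $g$ equals $f_0$ outside a fixed small neighborhood of the points $f_0^j(y_l)$, $0\le j<t_l$.
\end{enumerate}
\end{lemm}

\begin{demo}
Fix $\epsilon_0>0$, small compared with the size of $\cU$ and with the angles between the three bundles on $H$.

The class $H$ is a Hausdorff limit of periodic orbits homoclinically related to $Q$. Since $E^c$ has no dominated splitting on $H$, it has no uniformly dominated splitting along these orbits. By \cite[Corollary 2.18]{BGV}, a periodic cocycle of large period without strong enough domination has an $\epsilon_0$-perturbation whose product has real eigenvalues of equal modulus. We get in this way a saddle $R$, homoclinically related to $Q$, and such a perturbation of $Df|_{E^c}$ along its orbit.

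Each Jordan block is conjugate to a companion matrix. So a further arbitrarily small perturbation makes the product diagonalizable over $\mathbb C$, with eigenvalues of equal modulus and with arguments in $\pi_0\,\mathbb Q$, where $\pi_0$ is the measure of a straight angle. Therefore the perturbed product over some multiple of the period, which we call a \emph{turn}, is a homothety of ratio $\tau>0$. We leave the derivative on $E^\pm$ unchanged.

Fix a horseshoe in $H$ containing $Q$ and $R$. By G2), an arbitrarily small perturbation puts $P$ and $Q$ in a cycle. A second one makes the return map linear near $Q$; the cycle is restored by two small local translations. The horseshoe, its dominated splitting, and the property of $R$ all persist. This gives $\cA$ and item 1.

In the horseshoe take two heteroclinic orbit segments, from near $Q$ to near $R$ and back. Take them so long that the splitting at their ends is very close to the splitting at $Q$ or at $R$. After small corrections at their ends, their derivatives preserve the splittings at $Q$ and $R$. Let $T_1\colon\RR^\nu\to E^c(R)$ and $T_2\colon E^c(R)\to\RR^\nu$ be their central parts.

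We may assume that $\det T_1T_2>0$. If not, replace the first segment by one that goes to $R$, back to $Q$, and to $R$ again, with an even number of revolutions at each stop. Write $(T_1T_2)^{-1}$ as a product of $k_0$ linear maps that are $\epsilon_0$-close to the identity.

For every large $k'>k+k_0$, there is a homoclinic orbit of $Q$ that follows the first segment, makes $k'$ turns near $R$, and follows the second segment. Choose $q$ different values of $k'$. Using Franks' lemma at the finitely many points of these excursions, make the diffeomorphism affine near each point, with the linear parts described above. In the last $k_0$ turns, insert the factors of $(T_1T_2)^{-1}$. The central part of the excursion is then
$$T_2\,(T_1T_2)^{-1}\,\tau^{k'}\,T_1=\tau^{k'}\id .$$
This defines $f_0$ and the data in items 2 and 3.

Let $\Phi_l=\phi_k\circ\dots\circ\phi_1$. At the beginning of the $j$-th turn, $j\le k$, apply to the central coordinate the conjugate of $\phi_j$ by $\tau^{j-1}T_1$. Cut this map off in the directions $E^\pm$ at a distance independent of $\rho$. For small $\rho$ the supports are disjoint, and the $C^1$-size of the perturbation is at most $\|T_1\|\,\|T_1^{-1}\|\,\epsilon+O(\rho)$. So $\epsilon$ can be chosen independently of $k$ and $q$, and the transition has the required form.
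\end{demo}

\begin{coro}\label{c.tangency}
Let $i$ be the index of $Q$ and $c\le\min\{i-a,b-i\}$. After an arbitrarily small perturbation, $Q$ has a homoclinic point at which the two branches are affine subspaces with a $c$-dimensional intersection.
\end{coro}

\begin{demo}
Take $q=1$. Let $\Phi_1$ coincide near the origin with a rotation that sends the unstable space of $A$ to a space meeting the stable space of $A$ in dimension $c$.
\end{demo}

\subsection{Realization of the models}

\begin{prop}\label{p.realize}
In the setting above, suppose that for some $\alpha$ with $a<\alpha<b$,
\begin{equation}\label{e.sigma}
\sigma_\alpha(Q)<\sigma_b(Q)<\sigma_a(Q).
\end{equation}
Consider finitely many models with $\nu=b-a$ and $m=b-\alpha$. Then there is $g$ arbitrarily close to $f$ with the following properties.
\begin{itemize}
\item For each model there are an admissible $L$ and a transitive hyperbolic set of $g$ that is the orbit of a copy of $\Sigma$, on which the return map is $\phi\circ L$. Its index is $a$ plus the index of $\Sigma$.
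\item The saddles $o_1,\dots,o_s$ corresponding to the fixed points of the models satisfy $P_g\to o_1\to\dots\to o_s\to P_g$.
\end{itemize}
\end{prop}

\begin{demo}
We first treat one model and produce a cycle between $Q$ and $o$. Take $\epsilon$ and $\cA$ from Lemma~\ref{l.transitions}, for a neighborhood of $f$ that leaves room for further small perturbations. Let $s_1(N)\ge\dots\ge s_\nu(N)$ be the singular values of $A^N$. By \eqref{e.sigma},
\begin{equation}\label{e.rates}
|\det A|<1,\qquad s_1(N)\cdots s_m(N)\to\infty .
\end{equation}

\noindent{\em Step 1: the maps to be inserted.}
The complement of $C$ is connected. So we can compose $\phi$ with an element of $\operatorname{Diff}_0$ supported off $C$ to get a map $\phi'$ such that
$$\phi'=\phi\ \mbox{ near } C,\qquad \phi'(3\ee_1)=\xi,\qquad \phi'(\eta)=4\ee_1 .$$
Put $\delta=\rho/5$. Each $\Phi_l$ will be a composition of at most four maps of the following kinds, all supported in $\BB(\rho)$:
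\begin{itemize}
\item a rotation of $\BB(4.5\,\delta)$, cut off radially;
\item a rotation of the sphere of radius $3\delta$, or $4\delta$, cut off radially within distance $\delta/2$ of that sphere;
\item a dilation of a small ball by a factor in $[1,(\det A)^{-2}]$, cut off at a comparable scale;
\item the conjugate of $\phi'$ by a homothety.
\end{itemize}
Up to homotheties, these are end points of isotopies in a fixed compact family. So there is $k$, independent of $\rho$, such that all these compositions are $(\epsilon,k,\rho)$-maps. Apply Lemma~\ref{l.transitions} with this $k$ and with $q=m+\nu$, and fix a small $\rho$. We number the homoclinic orbits modulo $q$.

\medskip\noindent{\em Step 2: closing the cycle.}
Let $N$ and $N'$ be large even integers. Put $N_l=N$ for $1\le l\le m$ and $N_l=N'$ for $m<l\le q$. The points
$$z'_{l-1}=z_{l-1}+\cA^{-N_l}y_l,\qquad y'_l=y_l+\cA^{N_l}z_{l-1}$$
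satisfy $\cA^{N_l}z'_{l-1}=y'_l$, and they tend to $z_{l-1}$ and $y_l$ as $N,N'\to\infty$. By $C^1$-small local translations at the two ends of each excursion, we can replace $y_l,z_l$ by $y_l',z_l'$ in item 3 of Lemma~\ref{l.transitions}.

The passages near $Q$ from $z'_{l-1}$ to $y'_l$ stay close to the orbit of $Q$, the forward orbit of $z_{l-1}$ and the backward orbit of $y_l$. So they avoid the supports of the perturbations. Since $\cA$ is hyperbolic, the same holds for every passage of the same length whose two ends are $O(\rho)$-close to $z'_{l-1}$ and $y'_l$.

Use coordinates centered at the points $y'_l$ and $z'_l$. The three components then evolve separately. Between consecutive transitions, $v^-$ is strongly contracted and $v^+$ is strongly expanded. The central component is acted on alternately by $\tau_{l-1}A^{N_l}$ and by $\Phi_l$. This description is valid as long as all components have norm at most $\rho$ at the entrance of each transition.

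\medskip\noindent{\em Step 3: averaging the singular values.}
Write
$$\tau_{l-1}A^{N_l}=U_l\,\Delta_l\,V_l,\qquad U_l,V_l\in SO(\nu),$$
with $\Delta_l$ positive and diagonal. The order of the diagonal entries is at our disposal. For $l\le m$, permute the $m$ largest entries cyclically among the horizontal axes, leaving the others on the vertical axes. For $l>m$, permute all $\nu$ entries cyclically. In each of the two phases, let the first axis receive the entries in decreasing order.

Put $M_l=\Delta_l\cdots\Delta_1$. By construction, the first entry of $M_l$ is the largest one, for every $l$. All the horizontal entries of $M_q$ are equal to
$$t=\tau_1\cdots\tau_q\;s_1(N)\cdots s_m(N)\;|\det A|^{N'},$$
and the vertical ones are at most $t$. By \eqref{e.rates}, we can choose $N'\to\infty$ as a function of $N$ so that $t\in[(\det A)^2,1]$. Thus $M_q=tL$ with $L$ admissible.

Let $l^*$ maximize $\|M_l\|$ and put $r=\delta/\|M_{l^*}\|$. Since $\|M_1\|\to\infty$, we have $l^*<q$ and $r\to0$.

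\medskip\noindent{\em Step 4: the return map.}
Choose $\Phi_l=V_{l+1}^{-1}\circ\Psi_l\circ U_l^{-1}$ on $\BB(4\delta)$, where
\begin{itemize}
\item $\Psi_l=\id$ for $l\ne l^*,q$;
\item $\Psi_q(v)=r\,\phi'\big(v/(tr)\big)$ on $\BB(4r)$;
\item $\Psi_{l^*}$ is the identity on $\BB(2\delta)$, and acts on the spheres of radii $3\delta$ and $4\delta$ by two rotations, to be chosen below.
\end{itemize}
At the exit of $\Phi_q$, use the central coordinate $V_1v/r$. The unit ball of this coordinate stays within $\BB(\delta)$ at the entrance of every transition, by the choice of $r$. So the central return map on this ball is $\phi'\circ L$. The set $\Sigma\subset\{v^-=0,\ v^+=0\}$ is therefore invariant and hyperbolic for the return map of $g$, with the announced index.

\medskip\noindent{\em Step 5: the two connections.}
The map $A$ has both stable and unstable directions, and $y'_{l^*}-y_{l^*}$ and $z'_{l^*}-z_{l^*}$ are small. So there are vectors $v^{\rm in}$ and $v^{\rm out}$ of norms $3\delta$ and $4\delta$, and small vectors $v^-$ and $v^+$, such that
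$$y'_{l^*}+(v^-,v^{\rm in},0)\in W^u_{\rm loc}(Q),\qquad z'_{l^*}+(0,\tau_{l^*}v^{\rm out},v^+)\in W^s_{\rm loc}(Q).$$
Choose the two rotations so that
$$\Psi_{l^*}(U_{l^*}^{-1}v^{\rm in})=3\delta\,\ee_1,\qquad \Psi_{l^*}(4\delta\,\ee_1)=V_{l^*+1}v^{\rm out}.$$

We have $3\delta\,\ee_1=3rM_{l^*}\ee_1$. So the central orbit of $v^{\rm in}$ stays within $\BB(3\delta)$, reaches $\Psi_q$ at $3rt\,\ee_1$, and lands on $\phi'(3\ee_1)=\xi\in W^s(o)$. Along this orbit the $+$ component is zero and the $-$ component tends to zero. Hence $Q\to o$.

Likewise, the return map sends $\eta\in W^u(o)$ to $4\ee_1$. This point stays within $\BB(4\delta)$, reaches $\Psi_{l^*}$ at $4\delta\,\ee_1$, and is sent to $v^{\rm out}$. The backward orbit of $z'_{l^*}+(0,\tau_{l^*}v^{\rm out},v^+)$ has zero $-$ component and a $+$ component tending to zero. Hence $o\to Q$.

\medskip\noindent{\em Step 6: several models.}
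Use a separate family of $m+\nu$ homoclinic orbits for each model. The cycle between $P$ and $Q$ is not affected, so we have distinct heteroclinic orbits
$$P_g\to Q\to o_1\to Q\to o_2\to\dots\to o_s\to Q\to P_g .$$
An orbit arriving at $Q$ and an orbit leaving $Q$ can be merged as in Step 2, by two arbitrarily small translations supported near one point of each. This affects neither the other connections nor the hyperbolic sets. Doing so at every occurrence of $Q$ finishes the proof.
\end{demo}

\section{Robust tangencies for $C^1$-generic diffeomorphisms}\label{s.final}

In this section $f\in\cR$, the saddle $P$ has index $i$, and $H=H(P,f)$. When $H$ is not dominated at $i$, we let $a<i<b$ be the nearest indices at which it is dominated. In that case $H$ is non-trivial, so any of its saddles can be replaced by a homoclinically related one. We do so when two different orbits are required.

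\subsection{Proof of Theorem~\ref{t.criterion}}

Suppose that $\hd(P,f)\ge c^2$ and that $H$ is not dominated at any $j$ with $|j-i|<c$. Then $c\le\min\{i-a,b-i\}$. Corollary~\ref{c.tangency}, with $P$ in the role of $Q$, gives a tangency as in Proposition~\ref{p.create}. A small perturbation does not decrease $\hd$. So that proposition and G4) give the robust tangency, together with the lower bound on the dimension.

Conversely, suppose that a transitive hyperbolic set $\La\ni P$ has a robust tangency of corank $c$. If $\hd(P,f)<c^2$, then by G4) the same inequality holds near $f$. This contradicts Proposition~\ref{p.remove}.

Now let $z$ be a tangency of corank $c$ of $\La$, with tangent spaces $T^s$ and $T^u$. By G1), $z\in H$. Suppose that $H$ has a dominated splitting $E\oplus F$ with $\dim E=j\le i$. Over $\La$ we have $E\subset E^s$ and $E^u\subset F$. Vectors in $E_z$ are exponentially contracted in the future, so $E_z\subset T^s$. The backward iterates of a vector outside $F_z$ approach $E$ in direction, whereas those of a vector in $T^u$ approach $E^u$. So $T^u\subset F_z$. Therefore
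$$c\le\dim(T^s\cap F_z)=i-j.$$
Symmetrically, $c\le j-i$ if $j\ge i$. \hfill$\Box$

\subsection{Proof of the lower bound in Theorem~\ref{t.dimension}}

The hypotheses give $a<\alpha\le i\le\beta<b$ and $a+2\le i\le b-2$. We may assume that $\alpha<\beta$.

\begin{lemm}
The class $H$ contains a saddle satisfying $\sigma_\alpha<\sigma_b<\sigma_a$, or a saddle satisfying $\sigma_\beta<\sigma_a<\sigma_b$.
\end{lemm}

\begin{demo}
Let $P_\alpha,P_\beta\in H$ have indices $\alpha$ and $\beta$. If $\sigma_b(P_\alpha)<\sigma_a(P_\alpha)$, take $P_\alpha$. If $\sigma_a(P_\beta)<\sigma_b(P_\beta)$, take $P_\beta$.

Otherwise, by G1), the difference $\sigma_b-\sigma_a$ is positive for $P_\alpha$ and negative for $P_\beta$. So a convex combination $\sigma$ of their two functions, with positive weights, has $\sigma_a=\sigma_b$. It is convex, and it is not affine on $[a,b]$ because $\sigma(P_\alpha)$ has a corner at $\alpha$. Hence $\sigma_\alpha<\sigma_a=\sigma_b$. Slightly increasing the weight of $P_\beta$ gives $\sigma_\alpha<\sigma_b<\sigma_a$. By G2), some saddle of $H$ satisfies these strict inequalities.
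\end{demo}

Replacing $f$ by $f^{-1}$ changes $\sigma_j$ into $\sigma_{d-j}-\sigma_d$ and exchanges the two alternatives. So we may assume that a saddle $Q\in H$ satisfies \eqref{e.sigma}. By convexity, its index lies strictly between $a$ and $b$. Apply Proposition~\ref{p.realize}, with $\nu=b-a$ and $m=b-\alpha$, to the following two models.
\begin{itemize}
\item M1) with $n=\beta-i$ and $p=i-a$. This is allowed, since $i-a\ge\max\{2,\alpha-a\}$ and $\beta<b$.
\item M2) with $n=i-\alpha$. This is allowed, since $i\le b-2$.
\end{itemize}
If one of the values of $n$ is zero, omit that model and use the orbit of $P$ in its place.

We obtain $g$ close to $f$ with two transitive hyperbolic sets, both of index $i$, and connections $P_g\to o_1\to o_2\to P_g$. As the three indices agree, a small perturbation makes these connections transverse. The two sets, the orbit of $P_g$ and the connections then form a chain transitive hyperbolic set $\La$.

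The set $\La$ contains a small $(\beta-i)$-disk $X\subset W^u_\ve(o_1)$ and a small $(i-\alpha)$-disk $Y\subset W^s_\ve(o_2)$. By expansivity, the map $w$ of Lemma~\ref{l.splice} is injective on $X\times Y$. So $\hat\La$ contains a disk of dimension $\beta-\alpha$, and $\hd(P_g,g)\ge\beta-\alpha$. By G4), the same holds for $f$. \hfill$\Box$

\subsection{Proof of the upper bound in Theorem~\ref{t.dimension}}

Now $a=0$ and $b=d$. Let $\La\ni P$ be a transitive hyperbolic set. Near any point $x\in\La$, sliding along local stable and unstable manifolds embeds $\La$ in a product $K^+\times K^-$ of compact sets $K^+\subset W^u_\ve(x)$ and $K^-\subset W^s_\ve(x)$. The set $W^s_\ve(\La)$ contains a copy of the product of $K^+$ by an $i$-disk. Similarly, $W^u_\ve(\La)$ contains the product of $K^-$ by a $(d-i)$-disk. By D1),
$$\dim\La\le\big(\dim W^s_\ve(\La)-i\big)+\big(\dim W^u_\ve(\La)-(d-i)\big).$$
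It is therefore enough to prove the next lemma. Applied to $f^{-1}$, it also gives $\dim W^u_\ve(\La)\le d-\alpha$.

\begin{lemm}
The set $W=W^s_\ve(\La)$ has dimension at most $\beta$.
\end{lemm}

\begin{demo}
Let $j=\dim W$. We may assume that $j>i$.

\medskip\noindent{\em Step 1: $j<d$.}
Otherwise $W$ has non-empty interior, by D2). By shadowing, the stable manifold of the orbit of $P$ meets this interior. Since $W$ is compact and $f(W)\subset W$, the inclination lemma shows that $W$ contains the unstable manifold of that orbit. Hence $H\subset W$, and by invariance $H\subset\bigcap_{n\ge0}f^n(W)=\La$. Then $H$ is hyperbolic, contrary to the absence of domination.

\medskip\noindent{\em Step 2: some ergodic measure on $\La$ has $\sigma_j\le0$.}
We follow Douady and Oesterl\'e \cite{DO}. Suppose that there is no such measure. Every invariant measure on $W$ is supported on $\La$. So, by subadditivity, $\|\wedge^jDf^{-n}\|$ tends to zero uniformly on $f^n(W)$.

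Let $s_1\ge\dots\ge s_d$ be the singular values of $Df^{-n}$ at a point of $f^n(W)$. The map $f^{-n}$ sends a ball of small radius $r$ about that point into the union of at most $C\,s_1\cdots s_j/s_j^{\,j}$ balls of radius $Cs_jr$, where $C$ depends only on $d$. For large $n$, both $s_1\cdots s_j$ and $s_j$ are small. So, for all small $\delta$, the Hausdorff premeasures satisfy
$$\cH^j_\delta(W)\le\tfrac12\,\cH^j_\delta(f^n(W))\le\tfrac12\,\cH^j_\delta(W)<\infty .$$
Thus $\cH^j(W)=0$, which contradicts D2).

\medskip\noindent{\em Step 3: $H$ contains a saddle $Q$ of index $i$ with $\sigma_j(Q)<0$.}
By G3), for every $\epsilon>0$ there is a periodic orbit arbitrarily close to $\La$ with $\sigma_j<\epsilon$. Using Franks' lemma, multiply the derivative along this orbit by $\exp(-\epsilon)$, so that $\sigma_j$ becomes negative. For small $\epsilon$, the orbit still lies in a region of uniform hyperbolicity around the continuation of $\La$. So it is homoclinically related to the continuation of $P$. The claim follows from G4).

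\medskip\noindent{\em Step 4: $H$ contains a saddle of index $t$ for each $t\in[i,j]$.}
We argue by induction on $t$. Let $i<t\le j$ and let $P'\in H$ have index $t-1$. The function $\sigma(Q)$ is increasing on $[i,d]$, and $t\le j<d$. Hence
$$\sigma_t(Q)<\min\{\sigma_0(Q),\sigma_d(Q)\}.$$
By G1), $\sigma_d(Q)\neq0$. If $\sigma_d(Q)<0$, apply Proposition~\ref{p.realize} to $P'$, $Q$ and the model M0), with $t$ in the role of $\alpha$. If $\sigma_d(Q)>0$, do the same for $f^{-1}$, with $d-t$ in the role of $\alpha$.

In both cases an arbitrarily small perturbation puts $P'$ in a cycle with a saddle of index $t$. The homoclinic class of $P'$ remains non-trivial. By the stabilization theorem of \cite{BDK}, after a further perturbation the chain recurrence class of $P'$ robustly contains a saddle of index $t$. By G4) and G1), $H$ contains such a saddle.

Taking $t=j$ gives $j\le\beta$.
\end{demo}

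This completes the proof of Theorem~\ref{t.dimension}, and hence of Theorems~\ref{t.main} and~\ref{t.sharp}.

\end{document}
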